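# Fractional momentum diffusion for the random Schrödinger equation: all exponents, Gaussian fluctuations, and pure states

Claude

*Autonomous unpublished manuscript*

## 1. Setting and results

### 1.1 The model

We use the model of the source paper [G] (C. Gomez, arXiv:1112.1663). The potential $V$ is a centered Gaussian field with
$$
\mathbb E V(t,x)V(0,0)=\int \frac{a(p)\,e^{-\nu|p|^{2\beta}|t|+ip\cdot x}}{(2\pi)^d|p|^{d+2(\alpha-1)}}\,dp .
$$
Here $\nu>0$, and $a\ge0$ is even, continuous and rapidly decreasing, with $a(0)>0$. On the exponents we assume only
$$\alpha<1,\qquad \theta:=2(\alpha+\beta-1)\in(0,2).$$
For $\gamma\in[0,1)$, the wave solves
$$
i\epsilon^s\partial_t\phi_\epsilon+\tfrac12\epsilon^{2s}\Delta\phi_\epsilon=\epsilon^{(1-\gamma)/2}V(t/\epsilon^{s+\gamma},x/\epsilon^s)\phi_\epsilon .
$$
Put $s_c=(1-s)/\theta$. Throughout we assume that
$$
b=\epsilon^{s_c},\quad h=\epsilon^{s-s_c},\quad \tau=\epsilon^{s+\gamma-2\beta s_c},\quad \rho=\epsilon^{\gamma+2(1-\beta)s_c}\quad\text{all tend to }0. \tag{H}
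$$
The first three conditions are exactly those of [G, Theorem 4.1], namely $s<1$, $s_c<s$ and $s>1/(2\kappa_\gamma)$. The fourth is automatic when $\beta<1$.

The Wigner transform is
$$
W_\epsilon(t,x,k)=(2\pi)^{-d}\int e^{ik\cdot z}\phi_\epsilon(t,x-hz/2)\overline{\phi_\epsilon(t,x+hz/2)}\,dz .
$$
Its evolution extends to a unitary flow on $\mathcal H=L^2(\mathbb R^{2d})$, so any real element of $\mathcal H$ can serve as initial datum. The mixtures of states in [G] are bounded in $\mathcal H$. A normalized pure state is not: its norm is $(2\pi h)^{-d/2}$.

Set
$$
\sigma_0=\frac{2a(0)}{(2\pi)^d\nu},\qquad \Psi(z)=\sigma_0\int\frac{1-\cos p\cdot z}{|p|^{d+\theta}}\,dp=c_\theta|z|^\theta,\qquad P_t=e^{-tc_\theta(-\Delta_k)^{\theta/2}} .
$$
I define $c_\theta$ by this integral, which is the one appearing in the proof in [G] (for $\nu=1$), rather than by the closed form printed there. Write $[p]=\min(1,|p|)$.

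### 1.2 Previous results

The best result I know in this regime is still [G, Theorem 4.1]. For **$\beta\le1/2$ (hence $\theta<1$) and mixed states**, it gives $W_\epsilon(t)\to P_tW_0$ in probability, weakly in $\mathcal H$ and locally uniformly in time. It gives **no rate**.

The related work, cited from memory, is as follows.

- Bal–Komorowski–Ryzhik (ARMA 2011) and Gu–Ryzhik (Commun. Math. Sci. 2017) study the compensated wave function in this medium, on the shorter time scale of phase modulation.
- Gomez (JMPA 2012) treats the kinetic scale $s=1$.
- Komorowski–Peszat–Ryzhik (CMP 2009), Komorowski–Ryzhik (DCDS-B 2012) and Gu–Komorowski (CPDE 2021) prove fluctuation theorems for potentials that are white or rapidly mixing in time.
- Bal–Langmore–Pinaud and Bal–Pinaud estimate the single- and double-scattering contributions to the variance, including for long-range media.
- Fannjiang, Gomez–Pinaud and Borcea–Garnier–Sølna obtain white-noise or fractional-noise limits for power-law media in other scalings.

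To my knowledge, none of these contains any of the three theorems below.

### 1.3 New results

Fix $T>0$ and a real $\lambda\in\mathcal S(\mathbb R^{2d})$. Initial data are deterministic.

**Theorem 1 (all exponents, with a rate).** Let $\theta\in(0,2)$. There are $c,C>0$ such that, for every real $W_\epsilon(0)\in\mathcal H$,
$$
\Big(\mathbb E\sup_{t\le T}|\langle W_\epsilon(t)-P_tW_\epsilon(0),\lambda\rangle|^2\Big)^{1/2}\le C\big(\epsilon^c+\omega(b)\big)\|W_\epsilon(0)\| ,
$$
where $\omega(b)=\int|a(bp)-a(0)|\,[p]^2|p|^{-d-\theta}dp\to0$.

If $a$ is Hölder continuous at $0$, the rate is a power of $\epsilon$. By density of $\mathcal S$ and conservation of the norm, Theorem 1 contains the main theorem of [G]. It extends that theorem to every fractional Laplacian.

**Theorem 2 (optimal self-averaging and central limit theorem).** Suppose $\gamma+(1-2\beta)s\ge0$, which holds in the whole range of [G].

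(a) For $t\le T$,
$$\operatorname{Var}\langle W_\epsilon(t),\lambda\rangle\le Ch^{\min(d,\,2-\theta)}\|W_\epsilon(0)\|^2 .$$

(b) Suppose also that $\gamma+(1-2\beta)s>0$, that $d+\theta>2$, and that $W_\epsilon(0)\rightharpoonup W_0$ in $\mathcal H$. Then
$$h^{-(1-\theta/2)}\langle W_\epsilon(t)-\mathbb EW_\epsilon(t),\lambda\rangle$$
converges to a centered Gaussian family $Z(t,\lambda)$, in finite-dimensional distributions and in covariance. With
$$J_{t,\lambda}(\xi)=\iint e^{i\xi\cdot x}\,P_tW_0\,\nabla_k\lambda\,dx\,dk,$$
the covariance is
$$
\mathbb EZ(t,\lambda)Z(t',\lambda')=\sigma_0\min(t,t')\int\frac{(\xi\cdot J_{t,\lambda})\,\overline{(\xi\cdot J_{t',\lambda'})}}{|\xi|^{d+\theta}}\,d\xi .
$$
If $W_0\ne0$ and $t>0$, the variance is positive for some $\lambda$. In this case the exponent in (a) is optimal.

The limit can be written $Z=\nabla_x\mathcal B_t\cdot\nabla_kP_tW_0$, where $\mathcal B$ is Brownian in time with spatial spectrum $\sigma_0|\xi|^{-d-\theta}$. The leading fluctuation is therefore a random shift of momentum.

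**Theorem 3 (pure states).** Let $\theta<1$, which covers the whole range of [G]. Let $\|\phi_\epsilon(0)\|_{L^2}=1$. Suppose the Fourier transforms of $W_\epsilon(0)$ converge locally uniformly to that of a probability measure $W_0$ whose $x$-marginal has no atoms. Then
$$\sup_{t\le T}|\langle W_\epsilon(t)-P_tW_0,\lambda\rangle|\to0\quad\text{in probability}.$$

This applies to $\phi_0(x)e^{i\zeta\cdot x/h}$ for every normalized $\phi_0\in L^2$ and **every fixed** $\zeta$. The averaging over $\zeta$ in [G] is therefore unnecessary.

I do not claim a central limit theorem outside the hypotheses of Theorem 2(b), or a pure-state result for $\theta\ge1$.

**Credit for methods.** No result of [G] is used, although correctors are the classical tool there too. Lemma 2 is a Kipnis–Varadhan-type inequality in the augmented space of Pillet and Kang–Schenker. Truncating a generator equation in chaos order follows Landim–Quastel–Salmhofer–Yau and Cannizzaro–Gubinelli–Toninelli. Section 5 iterates the Furutsu–Novikov formula, in the spirit of Born–Markov error bounds for Gaussian baths (Nathan–Rudner).

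## 2. Preliminaries

We drop the index $\epsilon$. Constants $C$ do not depend on $\epsilon$, while constants $C_\epsilon$ may. The norm of $H^m(\mathbb R^{2d})$ is written $\|\cdot\|_m$.

### 2.1 Rescaling and propagators

The equation reads $i\partial_t\phi=-\frac{bh}2\Delta\phi+U(t,x/h)\phi$, where
$$\mathbb EU(t,y)U(0,0)=\int r(p)e^{-g(p)|t|+ip\cdot y}dp .$$
A change of variables, using $\epsilon^{1-s}=b^\theta$, gives
$$
g(p)=\frac{\nu|p|^{2\beta}}\tau,\qquad \sigma(p):=\frac{2r(p)}{g(p)}=\frac{\sigma_0\,a(bp)}{a(0)\,|p|^{d+\theta}} .
$$
In particular $\int\sigma[p]^2dp\le C$ and $\int r\,dp\le C\epsilon^{-C}$. Put $\kappa=b/h$, so that $\kappa\tau=\rho$.

The fields $U$ and $\nabla U$ are continuous, stationary and Gaussian. Hence
$$L=\sup_{t\le T,\,y}\,(|U|+|\nabla U|)(1+|y|)^{-1/2}$$
has Gaussian tails. For smooth spatial cutoffs of $U$, Gronwall's lemma bounds the growth of $\|\phi\|+\|x\phi\|+\|\nabla\phi\|$ by $e^{C_\epsilon(1+L)}$, uniformly in the cutoff. By Duhamel's formula, the cutoff propagators converge strongly to a unitary propagator $\mathcal U(t,u)$ obeying the same bound. The same argument gives strong convergence when $U$ is frozen on the intervals of a time grid whose mesh tends to zero.

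Let $S(t,u)$ be the induced unitary flow on $\mathcal H$. Write $U_t=U(t,\cdot)=\int e^{ip\cdot y}\hat U(t,dp)$, and set
$$
e_p=e^{ip\cdot x/h},\qquad \delta_pf=f(x,k-p/2)-f(x,k+p/2),
$$
$$
\mathcal T=bk\cdot\nabla_x,\qquad \mathcal K=\int\hat U(t,dp)\,e_p\,i\delta_p .
$$
The Wigner equation is
$$\tfrac d{dt}\langle W,f\rangle=\langle W,(\mathcal T+\mathcal K)f\rangle. \tag{1}$$
The operator $i\delta_p=-i\delta_{-p}$ is self-adjoint, and $\|\delta_pf\|_m\le C[p]\|f\|_{m+1}$.

### 2.2 Wick calculus

The process $U_t$ is stationary, Markov and reversible. It satisfies $d\hat U=-g\hat U\,dt+d\hat B$, where $\hat B$ is Brownian in time with spectral density $2rg=\sigma g^2$.

Let $\mathbb H$ be the space of square-integrable $\mathcal H$-valued functions of $U_0$. An element of $\mathbb H$ appearing at time $u$ is evaluated at $U_u$. Write $e^{-t\mathcal N}$ for the Markov semigroup, and put $\|G\|_*=\|\mathcal N^{-1/2}G\|_{\mathbb H}$.

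For an $\mathcal H$-valued kernel $f$, define the Wick integral
$$I_nf=\int e_{p_1+\dots+p_n}f(p_1,\dots,p_n):\!\hat U(dp_1)\cdots\hat U(dp_n)\!:$$
and set $\mathcal L_n=\mathcal T+\sum_{j\le n}(i\kappa k\cdot p_j-g(p_j))$. The standard rules for Wick integrals give
$$
(\mathcal T-\mathcal N)I_nf=I_n\mathcal L_nf,\qquad
\mathcal KI_nf=I_{n+1}(i\delta_{p_{n+1}}f)+nI_{n-1}\Big(\int r(q)\,i\delta_{-q}f(\cdot,q)\,dq\Big), \tag{2}
$$
the latter for symmetric $f$. They also give
$$
\|I_nf\|_{\mathbb H}^2\le n!\int\|f\|^2\prod_j r(p_j)dp_j,\qquad
\|I_nf\|_*^2\le n!\int\frac{\|f\|^2}{\sum_j g(p_j)}\prod_j r(p_j)dp_j . \tag{3}
$$

**Lemma 1.** Let $F(u)=f_0(u)+I_1f_1(u)+I_2f_2(u)$. Suppose the kernels are symmetric, have bounded support in the $p_j$, and are $C^1$ in $u$ with values in $\mathcal S$, uniformly in the $p_j$. Then
$$
\big[\langle W,F\rangle\big]_0^t=\int_0^t\langle W,(\partial_u+\mathcal T+\mathcal K-\mathcal N)F\rangle\,du+M_1(t)+M_2(t),
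$$
where
$$M_n(t)=n\int_0^t\!\!\int\langle W(u),e_qI_{n-1}f_n(u,\cdot,q)\rangle\,d\hat B(u,dq).$$

*Proof.* After Fourier transformation in $k$, $\mathcal K$ is multiplication by $i[U(u,x/h-z/2)-U(u,x/h+z/2)]$. Moments of Gaussian polynomials of bounded degree are equivalent. So Hölder's inequality at each $(x,z)$ shows that each of the two multipliers is bounded in mean square, by $C_\epsilon$, on $\mathcal H$-valued Gaussian polynomials of degree at most two. Removing the spatial cutoff therefore justifies (1), pathwise, for the test functions $F(u')$.

On a partition of $[0,t]$, write each increment as
$$\langle W(u')-W(u),F(u')\rangle+\langle W(u),F(u')-F(u)\rangle .$$
Apply (1) to the first term. To the second apply Itô's formula for Wick polynomials,
$$dF=(\partial_u-\mathcal N)F\,du+\sum_n n\int e_qI_{n-1}f_n(\cdot,q)\,d\hat B(u,dq).$$
The sums converge as the mesh tends to zero, because $W$ is bounded and continuous, and $F$ and $\mathcal TF$ are mean-square continuous. ∎

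### 2.3 Two estimates

The first estimate is independent of the sizes of the potential and of the dispersion.

**Lemma 2.** For $G\in L^2([0,t];\mathbb H)$,
$$\mathbb E\Big\|\int_0^tS(u,0)^*G(u)\,du\Big\|^2\le2\int_0^t\|G(u)\|_*^2\,du .$$
Consequently, by stationarity,
$$\mathbb E\Big|\int_{t_1}^{t_2}\langle W,G\rangle\,du\Big|^2\le2\|W(0)\|^2\int_{t_1}^{t_2}\|G\|_*^2\,du.$$

*Proof.* Averaging $G$ over dyadic intervals does not increase the right side, so we may assume that $G$ is a dyadic step function. Let $\ell=t/n$, with $n$ a large power of two, and put $G_j=G(j\ell)$.

Let $R(U)$ be the unitary flow over time $\ell$ with the frozen potential $U$. Set
$$S_j=R(U_{(j-1)\ell})\cdots R(U_0),\qquad Z_n=\ell\sum_{j<n}S_j^*G_j(U_{j\ell}).$$
By §2.1, $Z_n$ converges in mean square to the integral in the statement.

Put $\Pi=e^{-\ell\mathcal N}$. Define $\Lambda_n=0$ and $\Lambda_j=\ell G_j+R^*\Pi\Lambda_{j+1}$ in $\mathbb H$. By the Markov property, $S_j^*\Lambda_j(U_{j\ell})$ is the conditional expectation, given the past at time $j\ell$, of the sum of the terms of $Z_n$ with index at least $j$. Expanding the square and using unitarity,
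$$
\begin{aligned}
\mathbb E\|Z_n\|^2&=\sum_j\big(2\ell\operatorname{Re}\langle G_j,\Lambda_j\rangle_{\mathbb H}-\ell^2\|G_j\|_{\mathbb H}^2\big)\\
&=\sum_j\big(\|\Lambda_j\|_{\mathbb H}^2-\|\Pi\Lambda_{j+1}\|_{\mathbb H}^2\big)\ \ge\ \sum_j\langle\Lambda_j,(1-\Pi^2)\Lambda_j\rangle_{\mathbb H} .
\end{aligned}
$$
Apply Cauchy–Schwarz in the first line, and then use this lower bound. Since $(1-e^{-x})^{-1}\le1+1/x$, we get
$$
\mathbb E\|Z_n\|^2\le4\ell^2\sum_j\|(1-\Pi^2)^{-1/2}G_j\|_{\mathbb H}^2\le\sum_j\big(4\ell^2\|G_j\|_{\mathbb H}^2+2\ell\|G_j\|_*^2\big).
$$
Let $n\to\infty$. ∎

Put
$$\vartheta(p)=(1+|p|/h)^{-d-1},\qquad \Sigma=h^{\min(d,2-\theta)/2}.$$

**Lemma 3.** We have
$$|\langle e_pf,e_{p'}f'\rangle|\le C\vartheta(p-p')\|f\|_{d+1}\|f'\|_{d+1}. \tag{4}$$
If $n(p)\ge0$ and $\|f(p)\|_{d+1}\le w(p)$, then
$$\int n(p)|\langle W,e_pf(p)\rangle|^2dp\le C\|W\|^2\sup_{p'}\int n(p)w(p)^2\vartheta(p-p')\,dp. \tag{5}$$
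Finally,
$$\sup_{p'}\int\sigma(p)[p]^2\vartheta(p-p')\,dp\le C\Sigma^2. \tag{6}$$

*Proof.* Integration by parts in $x$ gives (4). Estimate (5) is Schur's test for the Gram operator of the vectors $e_pf(p)/w(p)$ on $L^2(nw^2dp)$.

For (6), note that $\int\vartheta=Ch^d$. If $2-\theta\ge d$, then $\sigma[p]^2$ is bounded. Otherwise, its mass on $|p|\le h$ is $O(h^{2-\theta})$, and it is $O(h^{2-d-\theta})$ elsewhere. ∎

## 3. Proof of Theorem 1

Assume $\|W(0)\|\le1$. For $\epsilon\le\eta\le1/2$, let
$$\mathcal A=\{\eta\le|p|\le1/\eta\},\qquad Q_\eta=\tfrac12\int_{\mathcal A}\sigma(p)\,\delta_p^2\,dp .$$
For $f\in\mathcal S$, put $\|f\|_X=\|f\|_{d+1}+\sum_j\|k_jf\|_1$ and
$$R_f(t)=\langle W(t)-W(0),f\rangle-\int_0^t\langle W,Q_\eta f\rangle\,du .$$

**Step 1: a corrector.** Take $f_1(p)=\mathbf 1_{\mathcal A}(p)\,i\delta_pf/g(p)$ and $F_1=I_1f_1$. Lemma 1 and (2), applied to $f+F_1$, give
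$$
R_f(t)=\int_0^t\langle W,\mathcal Tf+G_1+G_2+G_3\rangle\,du+M_1(t)-\big[\langle W,F_1\rangle\big]_0^t,
$$
where
$$G_1=I_1(\mathbf 1_{\mathcal A^c}\,i\delta_pf),\qquad G_2=\mathcal TF_1,\qquad G_3=I_2(i\delta_qf_1(p)).$$

Clearly $\|\mathcal Tf\|\le Cb\|f\|_X$. On $\mathcal A$ we have $1/g\le C\tau\eta^{-2\beta}$. Hence (3) gives
$$
\begin{aligned}
\|G_1\|_*^2&\le C(\eta^\theta+\eta^{2-\theta})\|f\|_1^2,\\
\|G_2\|_*^2&\le C\int_{\mathcal A}\frac{\sigma}{g^2}(b+\kappa|p|)^2(1+|p|)^2dp\,\|f\|_X^2\le C\eta^{-C}(\tau^2+\rho^2)\|f\|_X^2,\\
\|G_3\|_*^2&\le C\int\sigma(q)[q]^2dq\int_{\mathcal A}\frac{\sigma}{g}\,dp\,\|f\|_1^2\le C\eta^{-C}\tau\|f\|_1^2 .
\end{aligned}
$$
We also have the crude bounds $\|G_j\|_{\mathbb H}\le C\epsilon^{-C}\|f\|_X$.

**Step 2: suprema in time.** Doob's inequality, (5) and (6) give
$$\mathbb E\sup_{t\le T}|M_1|^2\le C\Sigma^2\|f\|_X^2.$$
For the other terms we use the dyadic chaining inequality for a continuous process $Y$:
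$$
\Big\|\sup_{t\le T}|Y(t)-Y(0)|\Big\|_{L^q(\mathbb P)}\le\sum_{n\ge0}2^{n/q}\sup_{|u-v|=2^{-n}T}\|Y(u)-Y(v)\|_{L^q(\mathbb P)} .
$$

For $Y(t)=\int_0^t\langle W,G_j\rangle\,du$, take $q=2$. By Lemma 2 and the crude bound, the sum is at most
$$C\sum_n\min\big(\|G_j\|_*,2^{-n/2}\|G_j\|_{\mathbb H}\big)\le C|\log\epsilon|\,\|G_j\|_*+C\epsilon\|f\|_X .$$

The process $F_1$ is Gaussian. It satisfies $\mathbb E\|F_1\|^2\le C\eta^{-C}\tau\|f\|_1^2$ and $\mathbb E\|F_1(u)-F_1(v)\|^2\le C|u-v|\|f\|_1^2$. Chaining with $q=4$ bounds $\sup_t\|F_1\|$ in $L^4(\mathbb P)$ by $C\eta^{-C}\tau^{1/4}\|f\|_1$.

By (H), there is therefore $c_1>0$ such that
$$
\Big\|\sup_{t\le T}|R_f|\Big\|_{L^2(\mathbb P)}\le C|\log\epsilon|(\eta^{\theta/2}+\eta^{1-\theta/2})\|f\|_1+C\eta^{-C}\epsilon^{c_1}\|f\|_X . \tag{7}
$$

**Step 3: conclusion.** The operator $Q_\eta$ is bounded and self-adjoint. With $\lambda_v=Q_\eta e^{vQ_\eta}\lambda$, variation of constants gives
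$$\langle W(t)-e^{tQ_\eta}W(0),\lambda\rangle=R_\lambda(t)+\int_0^tR_{\lambda_v}(t-v)\,dv .$$
The symbol of $-Q_\eta$ is $\Psi_\eta(z)=\int_{\mathcal A}\sigma(p)(1-\cos p\cdot z)\,dp$. It satisfies $0\le\Psi_\eta\le C|z|^\theta$ and $|\nabla\Psi_\eta|\le C\eta^{-C}$. Hence $\|\lambda_v\|_1\le C$ and $\|\lambda_v\|_X\le C\eta^{-C}$ for $v\le T$.

Moreover,
$$|\Psi_\eta(z)-\Psi(z)|\le C(1+|z|^2)\big(\eta^\theta+\eta^{2-\theta}+\omega(b)\big),$$
so $\|e^{tQ_\eta}\lambda-P_t\lambda\|\le C(\eta^\theta+\eta^{2-\theta}+\omega(b))$. Now apply (7) with $\eta=\epsilon^{c_0}$ and $c_0>0$ small enough. ∎

## 4. Proof of Theorem 2

Assume $\|W(0)\|\le1$. The error in Theorem 1 may exceed the fluctuations. We therefore build a more accurate test function, whose drift has no deterministic part.

**Step 1: scales.** Put
$$h_*=\tau^{1/\max(1,2\beta)},\qquad \Sigma_*=h_*^{1-\theta/2},\qquad w(p)=\frac{[p]}{1+g(p)} .$$
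If $\beta\le1/2$, then $h_*/h=\epsilon^{\gamma+(1-2\beta)s_c}$. If $\beta>1/2$, then $(h_*/h)^{2\beta}=\epsilon^{\gamma+(1-2\beta)s}$. Thus $h_*\le h$ and $\Sigma_*\le\Sigma$. Under the hypotheses of (b), $\Sigma_*=o(\Sigma)$.

In both cases $w(p)\le C\min(|p|,h_*)$. Using $r=\sigma g/2$ and $gw\le[p]$, we get
$$
\int\sigma w^2\le C\Sigma_*^2,\qquad rgw^2\le\sigma[p]^2,\qquad r[p]w\le\sigma[p]^2 . \tag{8}
$$
Since $rw^2\le\sigma[p]w$, Cauchy–Schwarz and (6) also give
$$
\int rw^2\le C\Sigma_*,\qquad \sup_{p'}\int rw^2\,\vartheta(p-p')\,dp\le C\Sigma_*\Sigma . \tag{9}
$$

Let $\mathbb B=\{|p|\le b^{-2}\}$. By the rapid decay of $a$, $\int_{\mathbb B^c}\sigma=O(\epsilon^N)$ for every $N$. On $\mathbb B$,
$$\kappa|p|\le C(1+g(p)). \tag{10}$$
Indeed, for $\beta\le1/2$ we have $\kappa|p|/g=\rho|p|^{1-2\beta}/\nu\le b^{2\beta}/\nu$. For $\beta>1/2$ we have $\kappa|p|\le|p|/h_*$ and $g=\nu(|p|/h_*)^{2\beta}$.

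**Step 2: the test function.** For $p,q\in\mathbb B$ and $v\in[0,T]$, solve
$$
\begin{aligned}
\partial_vf_0&=\mathcal Tf_0+\int_{\mathbb B}r(p)\,i\delta_{-p}f_1(p)\,dp,& f_0(0)&=\lambda,\\
\partial_vf_1(p)&=\mathcal L_1f_1(p)+i\delta_pf_0,& f_1(0)&=0,\\
\partial_vf_2(p,q)&=\mathcal L_2f_2(p,q)+\tfrac12\big(i\delta_qf_1(p)+i\delta_pf_1(q)\big),& f_2(0)&=0 .
\end{aligned}
$$
Extend the kernels by zero outside $\mathbb B$. The uncoupled flows are explicit:
$$e^{v\mathcal L_n}f=e^{v\sum_j(i\kappa k\cdot p_j-g(p_j))}f(x+bvk,k).$$
At fixed $\epsilon$, the couplings are bounded on every polynomially weighted Sobolev space. So the Duhamel series converges, and the kernels satisfy the hypotheses of Lemma 1.

We claim that for every $m$, uniformly in $\epsilon$ and $v\le T$,
$$\|f_0\|_m\le C_m,\qquad\|f_1(p)\|_m\le C_mw(p),\qquad\|f_2(p,q)\|_m\le C_mw(p)w(q). \tag{11}$$

To prove this, set
$$E_m=\|f_0\|_m^2+\int r\|f_1\|_m^2\,dp,\qquad D_m=\int rg\|f_1\|_m^2\,dp,\qquad D_{-1}=0.$$
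The coupling between $f_0$ and $f_1$ is skew-adjoint and commutes with derivatives, so it cancels in $E_m'$. The only nonzero commutators are $[\partial_{k_j},\mathcal T]=b\partial_{x_j}$ and $[\partial_{k_j},i\kappa k\cdot p]=i\kappa p_j$. By (10),
$$E_m'+2D_m\le C_mE_m+C_m\sqrt{D_mD_{m-1}} .$$
Induction on $m$ and Gronwall's lemma bound $\sup_vE_m+\int_0^TD_m\,dv$. This proves the bound on $f_0$.

By the explicit formula and (10),
$$\|e^{v\mathcal L_n}f\|_m\le C_me^{-v\sum_j g(p_j)/2}\|f\|_m\qquad(v\le T).$$
Duhamel's formula now gives the bound on $f_1$. It then gives
$$
\|f_2\|_m\le\frac{C_m[p][q]}{1+g(p)+g(q)}\Big(\frac1{1+g(p)}+\frac1{1+g(q)}\Big)\le2C_mw(p)w(q),
$$
which completes the proof of (11).

**Step 3: the expansion.** Apply Lemma 1 to $F(u)=(f_0+I_1f_1+I_2f_2)(t-u)$. Since $F(t)=\lambda$,
$$
\langle W(t),\lambda\rangle=\langle W(0),f_0(t)+I_1f_1(t)+I_2f_2(t)\rangle+\int_0^t\langle W,G\rangle\,du+M_1+M_2 .
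$$
By (2) and the equations for the kernels,
$$
G=I_3(i\delta_{p_3}f_2)+2I_1\Big(\int r(q)\,i\delta_{-q}f_2(\cdot,q)\,dq\Big)+I_1(\mathbf 1_{\mathbb B^c}\,i\delta_pf_0)+I_2\big(\mathbf 1_{\mathbb B^c}(q)\,i\delta_qf_1(p)\big).
$$

We estimate the squared $*$-norms of these four terms using (3), (8), (9) and (11).

- The first is at most $C\int\sigma[p]^2\,(\int rw^2)^2\le C\Sigma_*^2$.
- The kernel of the second has norm at most $Cw(p)\int r(q)[q]w(q)\,dq\le Cw(p)$. So this term contributes at most $C\int\sigma w^2\le C\Sigma_*^2$.
- The last two contribute at most $C\int_{\mathbb B^c}\sigma=O(\epsilon^N)$.

Lemma 2 therefore gives $\mathbb E|\int_0^t\langle W,G\rangle du|^2\le C\Sigma_*^2$.

For the initial terms, (3) and (9) give $\|I_2f_2\|_{\mathbb H}^2\le C\Sigma_*^2$. Since $W(0)$ is deterministic, (5) and (9) give
$$\mathbb E|\langle W(0),I_1f_1\rangle|^2=\int r\,|\langle W(0),e_pf_1(p)\rangle|^2dp\le C\Sigma_*\Sigma .$$

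For $M_2$, put $\Phi_q=e_qI_1f_2(\cdot,q)$ and $n=rg$. The vectors $\Phi_q$ are correlated with $W$, so we use a pathwise bound. The norm of their Gram operator is at most its Hilbert–Schmidt norm, which gives
$$
\int n(q)|\langle W,\Phi_q\rangle|^2dq\le\Big(\iint n(q)n(q')|\langle\Phi_q,\Phi_{q'}\rangle|^2dq\,dq'\Big)^{1/2}. \tag{12}
$$
Wick's formula, with (4), (9) and (11), gives
$$
\begin{aligned}
\mathbb E|\langle\Phi_q,\Phi_{q'}\rangle|^2\le Cw(q)^2w(q')^2\Big[&\Sigma_*^2\,\vartheta(q-q')^2\\
&+\iint(rw^2)(p)\,(rw^2)(p')\,\vartheta(p+q-p'-q')^2dp\,dp'\Big].
\end{aligned}
$$
Multiply by $n(q)n(q')$ and integrate first in $q'$, using $nw^2\le\sigma[\cdot]^2$, $\vartheta^2\le\vartheta$ and (6). The double integral in (12) then has expectation at most $C\Sigma_*^2\Sigma^2$. Hence $\mathbb E|M_2|^2\le C\Sigma_*\Sigma$.

We have proved that, uniformly in $t\le T$ and $\|W(0)\|\le1$,
$$
\langle W(t),\lambda\rangle=\langle W(0),f_0(t)\rangle+M_1+O_{L^2(\mathbb P)}\big(\sqrt{\Sigma_*\Sigma}\big). \tag{13}
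$$
By (5), (6) and (11),
$$\mathbb E|M_1|^2=\int_0^t\!\!\int\sigma(p)\,\mathbb E|\langle W(u),e_p\,g(p)f_1(t-u,p)\rangle|^2dp\,du\le C\Sigma^2 .$$
This proves (a).

**Step 4: the Gaussian limit.** Under the hypotheses of (b), $\Sigma=h^{1-\theta/2}$ and the error in (13) is $o(\Sigma)$. It remains to identify the centered variable $M_1$.

Take expectations in (13) and compare with Theorem 1. Both estimates are uniform over real $W(0)$ in the unit ball, and $f_0$ does not depend on $W(0)$. Therefore $f_0(v)\to P_v\lambda$ in $\mathcal H$, uniformly in $v\le T$. By (11) and interpolation, the convergence holds in every $H^m$.

Fix $\xi\ne0$ and $v>0$, and take $p=h\xi$. Then $\kappa p=b\xi\to0$ and
$$g(h\xi)=\nu|\xi|^{2\beta}\epsilon^{-\gamma-(1-2\beta)s}\to\infty.$$
In the formula
$$
gf_1(v,h\xi)=\int_0^vge^{-gv'}e^{v'(\mathcal T+ibk\cdot\xi)}\,i\delta_{h\xi}f_0(v-v')\,dv',
$$
the factor $ge^{-gv'}$ is an approximate identity. The unitary factor tends strongly to the identity, uniformly in $v'\le T$. Thus
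$$h^{-1}gf_1(v,h\xi)\to-i\xi\cdot\nabla_kP_v\lambda\quad\text{in }\mathcal H,$$
and the left side has norm at most $C|\xi|$.

By Theorem 1, for $u<t$ we have convergence in $L^2(\mathbb P)$:
$$
h^{-1}\langle W(u),e_{h\xi}\,gf_1(t-u,h\xi)\rangle\to\langle P_uW_0,-ie^{i\xi\cdot x}\xi\cdot\nabla_kP_{t-u}\lambda\rangle=-i\xi\cdot J_{t,\lambda}(\xi). \tag{14}
$$
The equality holds because $P_v$ is self-adjoint and commutes with $\nabla_k$ and with functions of $x$.

Define the Wiener integral with deterministic integrand
$$M^\circ_{t,\lambda}=\int_0^t\!\!\int\frac{-ip\cdot J_{t,\lambda}(p/h)}{g(p)}\,d\hat B(u,dp).$$
It is well defined because $J_{t,\lambda}\in L^2\cap L^\infty$ and $d+\theta>2$.

Compute $\Sigma^{-2}\mathbb E|M_1-M^\circ_{t,\lambda}|^2$ by Itô's isometry, and split the integral at $|p|=Kh$.

- The region $|p|\le Kh$ contributes $o(1)$. This follows from (14) and dominated convergence, with dominating function $C|\xi|^{2-d-\theta}$.
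- The region $|p|>Kh$ contributes at most $CK^{2-d-\theta}$. For $M_1$, use (5) and the bound $\sigma[p]^2\le C(Kh)^{2-d-\theta}$. For $M^\circ$, use $J_{t,\lambda}\in L^2$.

Letting $\epsilon\to0$ and then $K\to\infty$ gives $M_1-M^\circ_{t,\lambda}=o(\Sigma)$ in $L^2(\mathbb P)$. The variables $M^\circ_{t,\lambda}/\Sigma$ are real and jointly Gaussian. The substitution $p=h\xi$ shows that their covariances converge to the stated ones.

Finally, let $t>0$ and suppose the limiting variance vanishes for all $\lambda\in C_c^\infty$. Then $\operatorname{div}_x\int P_tW_0\nabla_k\lambda\,dk=0$. Testing this compactly supported distribution against $x_j$ gives $\langle P_tW_0,\partial_{k_j}\lambda\rangle=0$ for all $j$ and $\lambda$. So $P_tW_0\in L^2$ is independent of $k$, and hence zero. Since $P_t$ is injective, $W_0=0$. ∎

## 5. Proof of Theorem 3

The $\mathcal H$ norm now diverges, so we work with operator norms. Changing $\phi(0)$ by $o(1)$ in $L^2$, we may assume $\phi(0)\in\mathcal S$. In this section $U(t)$ denotes multiplication by $U(t,x/h)$.

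Introduce the unitary Weyl operators and their expectations:
$$
A_{\xi,z}\phi(x)=e^{i\xi\cdot(x+hz/2)}\phi(x+hz),\qquad m(t,\xi,z)=\langle\phi(t),A_{\xi,z}\phi(t)\rangle .
$$
Then $m(t)$ is the Fourier transform of $W(t)$, and $|m|\le1$. Let $m_0$ be the limit of $m(0)$.

Free Heisenberg evolution over time $v$ sends $A_{\xi,z}$ to $A_{\xi,z+bv\xi}$. Also $e_p=A_{p/h,0}$, and
$$i[e_p,A_{\xi,z}]=2\sin(p\cdot z/2)\,A_{\xi+p/h,z}. \tag{15}$$
Put $z_t=z-bt\xi$ and $X(t)=X_{\xi,z}(t)=m(t,\xi,z_t)$. Then
$$\dot X=\langle\phi(t),i[U(t),A_{\xi,z_t}]\phi(t)\rangle .$$

**Step 1: Gaussian integration by parts.** Call a *word* a finite product of matrix elements $\langle\phi(0),\cdots\phi(0)\rangle$, each containing a product of Weyl operators and propagators with times in $[0,T]$. Write $\Xi[B]$ for a word with one additional operator $B$ inserted.

Let $\mathcal D_{u,p}$ be the derivative with respect to the potential at time $u$ in the direction $e_{-p}$. It obeys Leibniz's rule, and
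$$\mathcal D_{u,p}\,\mathcal U(t_2,t_1)=-i\,\mathcal U(t_2,u)e_{-p}\,\mathcal U(u,t_1)\qquad(t_1<u<t_2).$$
The sign is reversed if $t_2<u<t_1$, and the derivative vanishes if $u$ is not between $t_1$ and $t_2$.

Gaussian integration by parts and (15) give
$$
\mathbb E\,\Xi\big[i[U(t),A_{\xi,z}]\big]=\int_0^T\!\!\int r(p)e^{-g(p)|t-u|}\,2\sin(p\cdot z/2)\;\mathbb E\,\mathcal D_{u,p}\Xi[A_{\xi+p/h,z}]\,dp\,du. \tag{16}
$$
To justify this, first cut off $U$ in space. The propagators are then smooth functions of the potential with bounded derivatives, and the usual formula applies. Remove the cutoff by dominated convergence. On the left, the bound $e^{C_\epsilon(1+L)}$ of §2.1 provides the domination. On the right, each term is a product of matrix elements of contractions, and $r$ is integrable.

Since $\theta<1$, (16) implies
$$
\big|\mathbb E\,\Xi\big[i[U(t),A_{\xi,z}]\big]\big|\le C\int\sigma(p)\min(1,|p||z|)\,dp\le C|z|^\theta . \tag{17}
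$$
The constant depends on the word only through its number of propagators. In particular it is independent of $\xi$.

**Step 2: a priori bounds.** Apply (17) to $\mathbb E\dot X$ with $\xi=0$. This gives
$$\mathbb E\|(A_{0,z}-1)\phi(t)\|^2\le2|1-m(0,0,z)|+C|z|^\theta . \tag{18}$$
Apply it to $\frac d{dt}\mathbb E|X|^2$ along the characteristic ending at $z_t=0$. This gives
$$\mathbb E|m(t,\xi,0)|^2=|m(0,\xi,bt\xi)|^2+O(|b\xi|^\theta)\to|m_0(\xi,0)|^2 . \tag{19}$$

Now fix $\xi,z$, and let $I=X(t)-X(t')$ with $t\ge t'$. By (17), $\frac d{dt}\mathbb E|I|^2\le C$. Since $I$, $\mathcal D_{u,p}I$ and $\mathcal D_{u,p}\bar I$ are bounded, (16) gives $\frac d{dt}\mathbb E|I|^4\le C\,\mathbb E|I|^2$. Hence
$$\mathbb E|X(t)-X(t')|^2\le C|t-t'|,\qquad\mathbb E|X(t)-X(t')|^4\le C|t-t'|^2 . \tag{20}$$
By Kolmogorov's criterion, $X$ is tight in $C([0,T])$.

**Step 3: fast spatial frequencies vanish.** Let $\chi$ be the standard Gaussian density on $\mathbb R^d$. We claim that
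$$\int\chi(p)\,\mathbb E|m(t,\xi+p/h,z_t)|^2dp\to0. \tag{21}$$

The function $m(t,\cdot,z)$ is the Fourier transform of $\phi(t,x+hz/2)\overline{\phi(t,x-hz/2)}$. Expand the square, integrate in $p$, and apply Cauchy–Schwarz. For $K\le1/h$ this gives
$$
\begin{aligned}
\int\chi(p)|m(t,\xi+p/h,z_t)|^2dp&\le\iint e^{-|x-x'|^2/2h^2}|\phi(t,x)|^2|\phi(t,x')|^2dx\,dx'\\
&\le\int\chi(p)|m(t,Kp,0)|^2dp .
\end{aligned}
$$
By (19), the expectation of the right side tends to
$$\iint e^{-K^2|x-x'|^2/2}\,n_0(dx)\,n_0(dx'),$$
where $n_0$ is the $x$-marginal of $W_0$. This tends to zero as $K\to\infty$, because $n_0$ has no atoms. So (21) holds.

**Step 4: closing the moment equations.** Fix $t>0$, and let $Y$ be either $1$ or $\overline{X(t)}$. Use (16) and substitute $u=t-y/g(p)$:
$$
\mathbb E[\dot X(t)Y]=\int dp\,\sigma(p)\sin(p\cdot z_t/2)\int_0^{g(p)t}dy\,e^{-y}\,\mathbb E\,\mathcal D_{u,p}\big(m(t,\xi+p/h,z_t)\,Y\big). \tag{22}
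$$
The integrand is dominated by the integrable function $C[p]|p|^{-d-\theta}e^{-y}$.

When the derivative falls on $Y$, the expectation is at most $2\,\mathbb E|m(t,\xi+p/h,z_t)|$. By (21) and the domination, this part of (22) tends to zero.

For the other part, fix $p\ne0$ and $y$. Then $t-u=O(\tau)$ and $\kappa(t-u)=O(\rho)$. Put $\xi'=\xi+p/h$, and for $u\le v\le t$ define
$$
\zeta(v)=z_t+b(t-v)\xi',\qquad H(v)=\big\langle\phi(u),\,i\big[e_{-p},\,\mathcal U(u,v)A_{\xi',\zeta(v)}\,\mathcal U(v,u)\big]\phi(u)\big\rangle .
$$
Then $H(t)=\mathcal D_{u,p}\,m(t,\xi',z_t)$.

Differentiation in $v$ replaces $A_{\xi',\zeta(v)}$ by $i[U(v),A_{\xi',\zeta(v)}]$. Since $\zeta(v)$ stays bounded, (17) gives
$$\mathbb E[(H(t)-H(u))Y]=O(\tau).$$
By (15),
$$H(u)=-2\sin(p\cdot\zeta(u)/2)\,m(u,\xi,\zeta(u)),\qquad\zeta(u)=z_u+\kappa(t-u)p=z_u+O(\rho).$$
The identity $A_{\xi,z+z'}=e^{ih\xi\cdot z'/2}A_{\xi,z}A_{0,z'}$, together with (18) and (20), shows that $m(u,\xi,\zeta(u))-X(t)\to0$ in $L^2(\mathbb P)$. Therefore
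$$\mathbb E[H(t)Y]=-2\sin(p\cdot z/2)\,\mathbb E[X(t)Y]+o(1).$$
Since $2\sin^2(p\cdot z/2)=1-\cos p\cdot z$, dominated convergence in (22) yields
$$\mathbb E[\dot X(t)Y]=-\Psi(z)\,\mathbb E[X(t)Y]+o(1).$$
The error tends to zero for each $t>0$, and it is uniformly bounded by (17).

**Step 5: conclusion.** Integrating these two differential equations gives
$$\mathbb EX(t)\to e^{-t\Psi(z)}m_0(\xi,z),\qquad\mathbb E|X(t)|^2\to e^{-2t\Psi(z)}|m_0(\xi,z)|^2 .$$
So $X_{\xi,z}(t)\to e^{-t\Psi(z)}m_0(\xi,z)$ in mean square. By tightness and boundedness,
$$\mathbb E\sup_{t\le T}\big|X_{\xi,z}(t)-e^{-t\Psi(z)}m_0(\xi,z)\big|\to0\qquad\text{for every }(\xi,z).$$

Write $\lambda=\iint\tilde\lambda(\xi,z)e^{i(\xi\cdot x+z\cdot k)}d\xi\,dz$ with $\tilde\lambda\in\mathcal S$. Then
$$\langle W(t),\lambda\rangle=\iint\tilde\lambda(\xi,z-bt\xi)\,X_{\xi,z}(t)\,d\xi\,dz .$$
We have $|X|\le1$, and $\tilde\lambda(\xi,z-bt\xi)\to\tilde\lambda(\xi,z)$ in $L^1$, uniformly in $t\le T$. Since $e^{-t\Psi}m_0$ is the Fourier transform of $P_tW_0$, dominated convergence completes the proof. ∎
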